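\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{discq*}{Discussion and Questions}
\def\eps{\varepsilon}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}

\title{Every Knot is Superexponentially Rare in the Petaluma Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Even-Zohar, Hass, Linial and Nowik showed that a random diagram with $2n+1$ petals represents any given knot with probability at most $8n^{-1/10}$. They conjectured that for each fixed knot this probability is exponentially small. We prove that it is at most $(\kappa\log\log n/\log n)^n$, where $\kappa$ is an absolute constant. The decay is thus faster than exponential, and it is uniform over all knots.

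The proof uses neither finite type invariants nor local summands. Outside a very small exceptional set, we construct large incompressible surfaces in the knot complement. These surfaces record information about the diagram, and a given knot has too few of them to account for many diagrams.
\end{abstract}

\section{Introduction}

A \emph{petal diagram} is a knot projection with a single multi-crossing and an odd number of loops, none nested in another. It determines a knot once the strands through the crossing are ordered by height, and every knot arises in this way~\cite{adams}. In the \emph{Petaluma model}~\cite{invariants}, the random knot $K_{2n+1}$ comes from a uniformly random ordering of $2n+1$ strands. The survey~\cite{models} compares this model with others.

A basic question about any such model is how likely a single knot type can be. For lattice polygons, equilateral polygons and planar diagrams, strong bounds follow from the presence of many small connected summands~\cite{sw,pippenger,diao,chapman}. These are not expected in the Petaluma model, where each strand crosses all the others. Even-Zohar, Hass, Linial and Nowik found a different argument.

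\begin{thm}[\cite{source}]\label{old}
For every knot $K$ and every $n\ge1$,
$$ P\left[K_{2n+1}=K\right]\;\le\;\frac{8}{n^{1/10}}\;. $$
\end{thm}

They proved this bound for each value of the Casson invariant. Witte~\cite{witte} later showed that each knot type has vanishing probability in random grid diagrams too. The Casson invariant takes only polynomially many values on $(2n+1)$-petal knots, so it cannot give a uniform bound that is better than polynomial. It is conjectured in~\cite{source} that $P[K_{2n+1}=K]$ decays at least exponentially for every fixed $K$. We prove a faster decay, which also holds when $K$ varies with $n$.

\begin{thm}\label{main}
There is an absolute constant $\kappa$ such that for every knot $K$ and every $n\ge3$,
$$ P\left[K_{2n+1}=K\right]\;\le\;\left(\frac{\kappa\,\log\log n}{\log n}\right)^{n}. $$
\end{thm}

In the other direction, inserting trivial petals gives a simple lower bound.

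\begin{prop}\label{lower}
For every fixed knot $K$ and all large $n$, $\;P[K_{2n+1}=K]\ge n^{-n}$.
\end{prop}

For a fixed knot, the order of $-\log P[K_{2n+1}=K]$ therefore lies between $n\log\log n$ and $n\log n$. We expect the latter to be correct, but we have not proved it.

\medskip
The proof of Theorem~\ref{main} has three parts. In Section~\ref{typical} we show that typical heights admit a \emph{core}, a set of short height intervals such that the knot passes closely above and below each of them many times, on its way between other intervals of the set.

In Section~\ref{surfaces} we build handlebodies from the core, and simplify the intersection of the knot with their boundary until that boundary is incompressible. We show that if too much were lost in this process, then the knot would have many non-crossing pairs of strands with nearly equal heights, which is very unlikely. This already proves Theorem~\ref{main} for the unknot. Proving incompressibility by outermost arc arguments is classical, see~\cite{jaco}, and~\cite{fm} for highly twisted plats. The difficulty here is that a small fraction of the strands may be arbitrary, and these pass through the handlebodies too.

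The sequence in which the knot visits the components of the resulting surface reveals part of the heights. In Section~\ref{count} we show that a given knot admits few such sequences. For hyperbolic knots this follows the method by which Lackenby and Tsvietkova~\cite{lt} count essential surfaces in terms of volume. That section also contains the proof of Proposition~\ref{lower} and some open questions.

\section{Typical Heights}\label{typical}

Throughout, $N=2n+1$ is sufficiently large, and the constants in $O(\cdot)$ are absolute. We let the heights $x_1,\dots,x_N$ be independent and uniform in $[0,1]$, and realize $K_N$ as a curve $\cK$ in cylindrical coordinates $(r,\varphi,z)$. \emph{Row} $i$ is the horizontal segment of length $4$ in direction $i\pi/N$, centered on the axis at height $x_i$. \emph{Column} $i$ joins rows $i$ and $i+1$ by a helical arc on the cylinder $r=2$, over the angles $i\pi+[i\pi/N,(i+1)\pi/N]$. These angular intervals are disjoint, and consecutive columns lie on opposite sides of the axis. Any column may be moved out to $r=4$, by extending its two rows, without changing the knot type.

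Let $\alpha\ge12$ be an absolute integer constant, to be fixed in Section~\ref{count}. Put
$$ T=\left\lfloor N^{1/(1400\alpha)}\right\rfloor,\qquad C=T^\alpha,\qquad Q=C^3T,\qquad S=C^{20}T,\qquad q=C^{110}, $$
$$ m=\left\lfloor N/C^{50}\right\rfloor,\qquad \delta=\frac{20\log\log N}{\log T}\;. $$
We use three nested partitions of the heights, and three of the indices, into equal or nearly equal intervals.
\begin{itemize}
\itemsep0em
\item The interval $[0,1]$ is divided into $C^3$ \emph{blocks}, $Q$ \emph{cells} and $q$ \emph{units}.
\item The set $\{1,\dots,N\}$ is divided into $C^{20}$ \emph{sectors}, $S$ \emph{subsectors} and $q$ \emph{slices}.
\end{itemize}
The \emph{type} of an index $3\le i\le N-2$ is $(\eps,\tau,u_{-2},u_{-1},u_0,u_1,u_2)$, where $\eps$ is its parity, $\tau$ is its slice, and $u_j$ is the unit of $x_{i+j}$. There are $2q^6\le2\sqrt N$ types. A set of types is \emph{sparse} if its density is $O(1/T)$. Two rows are \emph{close} if their heights differ by at most $2T/q$. Two pairs of rows \emph{cross} if their indices alternate in the cyclic order.

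\begin{lemma}\label{typ}
Except with probability $O(\delta)^n$, the following hold.
\begin{enumerate}[(a)]
\itemsep0em
\item For every set of at most $q^6/\sqrt T$ types, at most $\delta N$ indices have their type in the set.
\item One can mark at most $2\delta N$ rows so that there are no $m$ disjoint non-crossing pairs of close rows with an unmarked row in each pair.
\item For every linear order $\preceq$ on the units, at least $20\delta N$ indices are local minima, meaning that $u_0\preceq u_j$ for all $|j|\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a fixed set, the expected number of such indices is at most $2N/\sqrt T$. Indices in one residue class modulo $5$ have independent types. By the Chernoff bound and a union bound over sets and classes, (a) fails with probability at most
$$ 5\cdot4^{q^6}\left(\frac{10e}{\delta\sqrt T}\right)^{\delta N/5}\;\le\;T^{-\delta N/20}\;=\;(\log N)^{-N}\;\le\;\delta^n. $$

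(b) Start with no marks. While such a family of $m$ pairs exists, mark its $2m$ rows. Each chosen pair contains a row that is in no earlier pair, so the pairs form a forest. All the edges of a fixed forest with $j$ edges are close pairs with probability at most $(4T/q)^j$. There are at most $4^m\binom N{2m}$ families of $m$ disjoint non-crossing pairs. Hence the procedure lasts $t=\lceil\delta N/m\rceil$ rounds with probability at most
$$ \left(4^m\binom N{2m}\left(\frac{4T}q\right)^m\right)^{t}\;\le\;\left(\frac{144\,T}{C^{10}}\right)^{mt}\;\le\;T^{-\delta N}. $$
Otherwise it marks at most $2\delta N$ rows.

(c) Fix the order and rearrange the units of $[0,1]$ accordingly. The rearranged heights $x_i'$ are again independent and uniform. The numbers $w_j=\min(x'_{2j-1},x'_{2j})$, for $j\le n$, are in uniformly random order, and every valley $w_{j-1}>w_j<w_{j+1}$ gives a local minimum. A permutation with fewer than $v=20\delta N$ valleys splits into at most $2v+2$ monotone runs. It is determined by its descent set and by the run that contains each value. So (c) fails with probability at most $q!\,2^n(2v+2)^n/n!=O(\delta)^n$.
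\end{proof}

We call the heights \emph{typical} if (a)--(c) hold. Until Section~\ref{count}, we fix typical heights and a marking as in (b). The core is defined by two requirements, one on rows and one on columns.

\paragraph{Straddling.}
An index $i$ is \emph{clean} if rows $i-2,\dots,i+2$ are unmarked and lie in one slice. A type is \emph{full} if it is the type of at least $N/(Tq^6)$ clean indices. A \emph{line} $\ell$ is a type with the entry $u_0$ omitted, and $(\ell,u)$ is the type obtained by putting $u_0=u$. A cell is \emph{rich} for $\ell$ if $(\ell,u)$ is full for at least a $1/T$ fraction of its units $u$.

Label each cell \emph{upper} or \emph{lower}. The line $\ell$ \emph{straddles} a unit $u$, lying in the cell $b$, if
\begin{enumerate}[(S1)]
\itemsep0em
\item $u$ and the four units of $\ell$ lie in five different blocks;
\item $(\ell,u')$ and $(\ell,u'')$ are full for some units $u',u''$ in $b$ with $u-T\le u'<u<u''\le u+T$;
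\item $b$ is rich for $\ell$, and its block contains a rich lower cell $b^-<b$ and a rich upper cell $b^+>b$.
\end{enumerate}
We choose the labels so that the full types $(\ell,u)$ for which $\ell$ does not straddle $u$ form a sparse set. To see that this is possible, note that (S1) fails on a sparse set. For a given line and cell, the full types with no suitable $u''$ are more than $T$ apart, and likewise for $u'$. The full types in cells that are not rich have density below $1/T$. Finally, under random labels, the $j$-th highest rich cell in a block has no rich upper cell above it in that block with probability $2^{1-j}$. On average this excludes at most two of the $T$ cells of the block, and the same holds for $b^-$.

\paragraph{Guards.}
Consider the columns whose two rows are unmarked and lie in one slice. For a subsector $\sigma$ and a parity $\eps$, let $G_{\sigma,\eps}$ be the set of pairs of units $(u,v)$ with the following property. Within the sector of $\sigma$, at least $N/(Sq^2)$ of these columns $i\equiv\eps$ with $x_i\in u$ and $x_{i+1}\in v$ come before $\sigma$, and at least as many come after $\sigma$.

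Let $A$ be a set of units, and fix $\sigma$ and $\eps$. A pair of cells $(a,b)$ is an \emph{edge} if at least a $1/T$ fraction of the pairs of units in $a\times b$ lie in $G_{\sigma,\eps}\cap A^2$. A \emph{guard} of this edge is an edge $(a',b')$ such that
\begin{itemize}
\itemsep0em
\item the four cells lie in different blocks, and exactly one of $a',b'$ lies between $a$ and $b$;
\item at least one of $(a,b')$ and $(a',b)$ is an edge.
\end{itemize}
An edge is \emph{guarded} if it has at least $Q^2/T^{11}$ guards.

\paragraph{The core.}
A line $\ell$ \emph{supports} $u$ if it straddles $u$, its four units lie in $A$, and each of the four consecutive pairs of cells in $(\ell,u)$ is a guarded edge, for the subsector of $\ell$ and the parity of the corresponding column. Start with $A$ equal to the set of all units. While some $u\in A$ is supported by fewer than $q^5/T$ lines, remove it. The set that remains is the \emph{core}.

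\begin{lemma}\label{core}
There are at least $5\delta N$ clean indices $i$ such that the units of $x_i$ and $x_{i+1}$ lie in the core, and their cells form an edge with respect to the core.
\end{lemma}

\begin{proof}
Order the units by their time of removal, with the core last. There are at least $20\delta N$ local minima. For such an index $i$, let $A_i$ be the set $A$ just before $u_0$ is removed, or the core if it is never removed. All five units of $i$ lie in $A_i$. We discard the following indices.

\begin{enumerate}
\itemsep0.2em
\item Those that are not clean or whose type is not full. There are at most $10\delta N+O(N/T)$.

\item Those whose line does not straddle $u_0$. Their types form a sparse set.

\item Those for which one of the four consecutive pairs of units is not in the corresponding $G_{\sigma,\eps}$. Fix a sector, $\eps$, $u$ and $v$. The subsectors with too few columns before them form an initial run. Apart from the last one, they contain fewer than $N/(Sq^2)$ of these columns in total. The other end of the sector is symmetric. So we lose $O(N/T)$ indices and a sparse set of types.

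\item Those for which one of the four pairs of cells $(a,b)$ is not an edge for $A_i$. Let $A'\supseteq A_i$ be the first set in the process for which it is not an edge. The pair of units lies in $G_{\sigma,\eps}\cap A'^2$, which has density below $1/T$ in $a\times b$. So these types form a sparse set.

\item Those for which one of the four pairs of cells is an unguarded edge for $A_i$. We show below that these types form a sparse set.

\item Those remaining for which $u_0$ is removed. Their line is one of the fewer than $q^5/T$ lines that support $u_0$ at that moment, so these types form a sparse set.
\end{enumerate}
By (a), the sparse sets together account for at most $\delta N$ indices, and the lemma follows.

To justify item 5, fix $\sigma$ and $\eps$. Let $E$ be the set of pairs of cells that are unguarded edges at some time, and choose one such time for each. Suppose that $|E|\ge Q^2/T$. By convexity, $E$ contains at least $Q^7/T^{10}$ labeled, possibly degenerate, copies of the complete bipartite graph with two first entries and five second entries. In at least half of them, the seven cells lie in different blocks.

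In each such copy, five of the cells can be named so that their cyclic order is $a_1,a_2,b_1,b_2,b_3$, with the $a_j$ being the first entries. Consider the pairs
$$ (a_1,b_1),\qquad(a_1,b_2),\qquad(a_2,b_2),\qquad(a_2,b_3). $$
All four are edges at the earliest of their four times, since $A$ only shrinks. At that time the first and third are guards of each other, and so are the second and fourth. Hence the copy contains a pair of $E$ together with one of the guards it has at its chosen time. There are only $O(Q^2\cdot Q^2T^{-11}\cdot Q^3)$ such copies, a contradiction. So $|E|<Q^2/T$.
\end{proof}

From now on, edges, guards and support are taken with respect to the core.

\section{Petaluma Knots Have Large Incompressible Surfaces}\label{surfaces}

Call a closed surface $\Sigma\subset S^3$ \emph{essential} for a knot if it is transverse to the knot, its components have genus at least two, and it is incompressible in the knot complement. Its \emph{punctures} are its intersection points with the knot. Its \emph{size} is minus the Euler characteristic of the punctured surface. This section proves the following statement.

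\begin{prop}\label{surface}
Suppose that the heights are typical. Then the blocks can be colored with $C$ colors, each used on at most $2C^2$ blocks, so that the following holds. There are at most $4T$ disjoint sets of rows $R_j$, of total cardinality $y\ge\delta N$, and for each $j$ a surface $\Sigma_j$ with colored components, essential for a curve isotopic to $\cK$, such that
\begin{itemize}
\itemsep0em
\item the colors of the heights of the rows in $R_j$, in order, form a subsequence of the cyclic sequence of colors of the punctures of $\Sigma_j$;
\item the surfaces have at most $Q$ components in all, and their total size is at most $2y+O(N/T)$.
\end{itemize}
\end{prop}

\paragraph{Ribbons.}
Put $\eta=1/(2T^3)$. Let $u$ be a core unit, in the cell $b$. At least $\eta q^5$ of its supporting lines share their parity $\eps$ and a choice of $b^-,b^+$ in (S3). Regard them as a subset of $\{1,\dots,q\}^5$ and average three times.
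\begin{itemize}
\itemsep0em
\item For at least an $\eta/2$ fraction of the pairs of cells $(a,c)$, they have relative density at least $\eta/2$ among the lines with $u_{-1}\subset a$ and $u_1\subset c$.
\item For each such pair, at least an $\eta/4$ fraction of the subsectors $\sigma$ give relative density at least $\eta/4$ when we also require $\tau\subset\sigma$.
\item For each such $\sigma$, at least an $\eta/8$ fraction of the pairs of cells $(a_*,c_*)$ give relative density at least $\eta/8$ when we also require $u_{-2}\subset a_*$ and $u_2\subset c_*$.
\end{itemize}

Color the blocks independently at random. Consider all the above sets of pairs $(a,c)$ and $(a_*,c_*)$, and the sets of guards of all guarded edges. There are fewer than $N$ sets. Each consists of at least $Q^2/T^{11}$ pairs of cells from different blocks, so it contains $C^3/(4T^{11})$ pairs whose blocks are all different. It therefore misses a given ordered pair of colors with probability at most $\exp(-C/4T^{11})\le e^{-T/4}$. We fix a coloring in which each of these sets contains every ordered pair of colors, and each color is used on at most $2C^2$ blocks. For each $u$ we fix a pair $(a,c)$ as above, with both cells of the color of $b$.

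Let each sector propose a uniformly random tuple $(\eps,\sigma,a,b^-,b^+,c)$, consisting of a parity, one of its own subsectors and four cells. The expected number of proposals that agree with the data of $u$, with $\sigma$ as above, is at least $\eta C^{20}/(8TQ^4)\ge C^7$. So we can fix the proposals in such a way that at least two agree with each $u$. Choose two of them for each $u$. We call them the \emph{ribbons of $u$}, and say that they are \emph{twins}. Different units may share a ribbon, but each sector has at most one ribbon. The \emph{span} of a ribbon is the open interval from the bottom of $b^-$ to the top of $b^+$.

\paragraph{Handlebodies.}
For each connected component $J$ of the union of the spans, form the ball $\{r\le1,\ z\in J\}$, called a \emph{vertex}. Here and below, height intervals are shrunk slightly to closed intervals that contain the same $x_i$, so that the vertices are disjoint. Each vertex lies in one block, and each cell that contains a core unit lies in a vertex.

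A \emph{strand} of a ribbon is given by a clean index $i\in\sigma$ of parity $\eps$ with $x_{i-1}\in a$, $x_i$ in the span, and $x_{i+1}\in c$. It consists of rows $i-1,i,i+1$ and the two columns between them, and is cut off at $r=1$ at both ends. Columns $i-2$ and $i+1$ are its \emph{flanks}. Move the two inner columns of every strand out to $r=4$.

Each ribbon gets two \emph{tubes}, on opposite sides of the axis. Let $\Phi$ be a slight enlargement of the angular interval occupied by the columns of the parity of $i-1$ that have both rows in $\sigma$. The first tube lies over $\Phi$. It consists of two horizontal \emph{legs} $1\le r\le5$, at the heights of $a$ and of the span, joined by the vertical part $3\le r\le5$. The second tube joins the span to $c$ in the same way. A \emph{cross-section} of a tube is a fixed horizontal disc between its legs.

The vertices and tubes form a disjoint union of handlebodies. Each has a single color. Each has genus at least two, because every vertex is the middle vertex of two ribbons. The strands are properly embedded arcs in these handlebodies. Other rows also cross the vertices, and other columns may cross the legs.

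Two strands of one ribbon span a \emph{band}, obtained by linear interpolation of the index and the three heights. This is an embedded rectangle in the handlebody. Its long sides are the strands, and its short sides lie on the boundary of the handlebody. It meets the axis in a \emph{middle segment} and two \emph{end segments}, each of which separates the short sides. A row outside the index range of the band crosses it once if its center lies in one of these segments, and misses it otherwise.

\paragraph{Clusters.}
Two of the handlebodies, possibly equal, are \emph{adjacent} if they contain two cells that form an edge. By the choice of the coloring, each is adjacent to one of every color, through the cells $a_*$. Also, every cell that contains a core unit forms edges with at least $Q/(2T)$ cells, since that unit has at least $q^5/T$ supporting lines.

A \emph{cluster} is a connected component of the adjacency graph. While some cluster can be disconnected by removing one handlebody, discard all the handlebodies of its color. As long as at most $5T$ colors have been discarded, each cluster contains at least $Q/(4T)$ cells, so there are at most $4T$ clusters. Moreover, each step increases their number, because every handlebody has neighbors of all colors. So the procedure stops after at most $4T$ steps.

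Fix one cluster. Let $U$ be the union of its handlebodies, and let $\Sigma=\partial U$. Until the proof of Proposition~\ref{surface}, core units and ribbons are those of this cluster. For each core unit $u$ and each of its two ribbons $\rho$, fix cells $a_*,c_*$ as above, of an undiscarded color other than that of $u$. They lie in $U$. This gives a set $\cL(u,\rho)$ of supporting lines, of relative density at least $\eta/8$ in a box of $q^5/(SQ^4)$ lines.

\paragraph{Pushes.}
Suppose that a compressing disc $\Delta$ for the punctured surface cuts off a ball $B$, with $\partial B=\Delta\cup\Delta'$ and $B\cap\Sigma=\Delta'$. A \emph{push} isotopes the arcs of the knot in $B$ across $\Delta'$, into a thin collar on the other side. It is an \emph{inside} or \emph{outside} push according as $B$ lies in $U$ or not. It removes the punctures in $\Delta'$, and changes neither the other punctures nor their cyclic order.

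The original punctures cut $\cK$ into \emph{original arcs}. After any sequence of pushes, an arc between consecutive punctures consists of unmoved original arcs, joined by arcs in the collar. An original arc that still has one of its punctures is unmoved.

A column is a \emph{tie} if its two rows are unmarked, lie in core units and in different components of $U$, and the column is not in the angular interval of a tube attached to either of the two vertices. We extend a tie along its rows to the punctures at $r=1$, which we call its \emph{ends}. It may cross the legs of one tube on its way. A tie is \emph{intact} while both its ends are still punctures, and a strand is \emph{active} if both its flanks are intact ties. In particular, active strands are unmoved. By (S1), both flanks of a strand of $\rho$ whose line is in $\cL(u,\rho)$ are ties.

We keep account of the damage by the following recursive definition.
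\begin{itemize}
\itemsep0em
\item A tie that ceases to be intact is \emph{charged} if neither of its units was weak before that push.
\item A full type is \emph{exhausted} if each of its clean indices $i$ has a charged tie among the columns $i-2$ and $i+1$.
\item A core unit $u$ is \emph{weak} if, for one of its ribbons $\rho$, at least half of the lines $\ell\in\cL(u,\rho)$ have an exhausted type $(\ell,u')$ with $|u'-u|\le T$. Otherwise it is \emph{strong}.
\end{itemize}
Weak units stay weak. Hence an uncharged tie between strong units is intact. In the next four lemmas \emph{we assume that fewer than $3m$ ties have been charged}.

\begin{lemma}\label{supply}
At most $q/C^{17}$ units are weak, and the following hold.
\begin{enumerate}[(i)]
\itemsep0em
\item Each ribbon of a core unit $u\subset b$ has active strands with middle rows in each of $b^-$, $b$ and $b^+$.
\item Let $(a,b)$ be an edge for $(\sigma,\eps)$ between different components of $U$. On each side of $\sigma$ in its sector that contains no ribbon's subsector, there is an intact tie of parity $\eps$ from $a$ to $b$.
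\item Let $u$ be strong, and let $Z$ be a set of at most $C^{51}$ rows. Then a ribbon of $u$ has two active strands, of types $(\ell,u')$ and $(\ell,u'')$ with $u-T\le u'<u<u''\le u+T$, such that the slice of $\ell$ contains no row of $Z$, and the units $u_{\pm1}$ of $\ell$ are strong and more than $T$ units away from the heights of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $6mTq^6/N$ types are exhausted, and each affects at most $3T$ pairs $(\ell,u)$. A weak unit needs at least $\eta q^5/(16SQ^4)$ such pairs. So the number of weak units is $O(qT^{10}/C^{18})\le q/C^{17}$. This is at most a $C^{-13}$ fraction of any cell.

(i) At least half of the lines in $\cL(u,\rho)$ have four strong units, and the three cells are rich for these lines. For each of the three cells this gives at least $\eta N/(16T^2SQ^5)>6m$ strands. One of them has no charged flank, so it is active.

(ii) At least a $1/(2T)$ fraction of $a\times b$ consists of pairs of strong units in $G_{\sigma,\eps}$. These give at least $N/(2TSQ^2)>3m$ ties on the given side, and one of them is uncharged.

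(iii) The lines of $\cL(u,\rho)$ with no exhausted type within $T$ of $u$ have density at least $\eta/16$ in their box. Those that have a weak unit, or violate a condition involving $Z$, have density $O(C^{-13}+C^{51}(S+TQ)/q)$, which is smaller. Take a remaining line and apply (S2).
\end{proof}

\begin{lemma}\label{inside}
A properly embedded disc in $U$ that avoids the active strands cuts off a ball that contains no active strand.
\end{lemma}

\begin{proof}
The cross-sections cut $U$ into balls, one around each vertex. Let $P$ be one of them. The active strands meet $P$ in arcs, each containing a single row. Let $\Delta_0\subset P$ be a properly embedded disc that avoids these arcs and meets at most one cross-section $D$. We claim that all the arcs lie on the same side of $\Delta_0$.

Let $\rho$ be a ribbon whose middle vertex is in $P$. Its arcs all end on a cross-section other than $D$, so they lie on one side, which we call the side of $\rho$. Suppose first that $D$ does not belong to $\rho$. Take active strands of $\rho$ through $b^-$ and $b^+$. Their band meets $P$ in a disc whose boundary misses $\Delta_0$. An arc of another ribbon, with its row in a cell strictly between $b^-$ and $b^+$, crosses this disc once and hence links its boundary. Both sides of $\Delta_0$ are balls, so this arc is on the side of $\rho$. If $D$ belongs to $\rho$, apply this to a twin of $\rho$. The twin has the same span, and it has the same side because $\rho$ has an active strand through $b$. In either case, every arc with its row in an interior cell of the span of $\rho$ lies on the side of $\rho$.

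If two spans overlap, then one of the cells $b^-,b,b^+$ of one of them is an interior cell of the other. Here we use that an upper cell is not a lower cell. The spans in $P$ have connected union, so all their ribbons have the same side. Finally, the first or last row of a strand lies in a cell that contains a core unit, and so in an interior cell of some span. This proves the claim.

Every cross-section meets an active strand. So $\Delta_0$ cuts off a ball in $P$ that misses the active strands and all the cross-sections except possibly $D$. Now make the given disc transverse to the cross-sections. Isotopies across such balls remove first its innermost circles of intersection with them, and then its outermost arcs, all in the complement of the active strands. The disc ends up in a single ball $P$, where the claim applies once more.
\end{proof}

\begin{lemma}\label{outside}
A compressing disc outside $U$ cuts off a ball $B$ such that $B\cap U$ is a disc in $\Sigma$. This disc contains no end of an intact tie.
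\end{lemma}

\begin{proof}
Let the boundary of the disc $\Delta$ lie on the component $H$ of $U$. Let $\Gamma$ be the union of the other components and of the intact ties between them that are outside the angular intervals of all tubes. It misses $\Delta$. It is connected, by Lemma~\ref{supply}(ii) and the construction of clusters.

Consider a tube of $H$. Its ribbon has some subsector $\sigma$, and the corresponding pair of cells, $(a,b)$ or $(b,c)$, is a guarded edge. Choose a guard $(a',b')$ with two different undiscarded colors, both different from that of $H$. By the second condition on guards, $a'$ and $b'$ lie in the cluster. Lemma~\ref{supply}(ii) gives intact ties from $a'$ to $b'$ on both sides of $\sigma$. Join their ends along the two vertices to get a loop $\mu\subset\Gamma$.

This loop bounds a disc, made of the part of the cylinder $r=2$ between the ties and of two pieces in $1\le r\le2$ at the heights of $a'$ and $b'$. Exactly one leg of the tube lies between these heights, and this side of the sector has no other tube. So the disc meets $H$ in a single disc across that leg. In other words, $\mu$ is a meridian of the tube. Such meridians generate $H_1(S^3\setminus H)$.

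Since $\Delta$ misses these generators, it separates the exterior of $H$. Let $B$ be the side that does not contain $\Gamma$. The first homology of the exterior is the direct sum of those of the two sides, so $H_1(B)=0$. Hence $\partial B$ is a sphere and $B$ is a ball.

Suppose that an arc $\omega$ of the knot in $B$ starts at an end of an intact tie, on a vertex $v$. It ends on $\partial H$, so it does not reach the other end of the tie. It therefore ends where the tie crosses a leg of some tube of $H$, and this tube is not attached to $v$. Close up $\omega$ in $B\cap\Sigma$. The resulting loop lies in a small neighborhood of the union of $H$ and the tie, and it leaves $v$ along the tie exactly once. So it passes through some tube attached to $v$ a nonzero number of times, counted with sign. The disc spanning the meridian $\mu$ of that tube misses the tie, which lies in the angular interval of a different tube. Hence the loop links $\mu$. This is impossible, since the loop lies in $B$ and $\mu$ misses $B$.
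\end{proof}

Thus every compressing disc yields a push, and only inside pushes can break intact ties. The next lemma shows that doing so requires a coincidence of heights.

\begin{lemma}\label{close}
Let $\omega$ be an arc in the ball of an inside push, and let $\omega_0$ be the union of its unmoved original arcs. Let $Z$ consist of the rows that meet $\omega_0$, and of both rows of each column that meets $\omega_0$. If $|Z|\le C^{51}$ and $\omega_0$ contains the center of a row $i$ in a strong unit, then $\omega_0$ contains the center of another row that is close to row $i$.
\end{lemma}

\begin{proof}
Suppose not. Close up $\omega$ in $\Delta'$ and project its collar arcs to $\Sigma$. This gives a loop $\lambda$, made of $\omega_0$ and of paths in $\Sigma$. By Lemma~\ref{inside}, it is null-homotopic in the complement of the active strands in $U$. Note that every row that meets $\omega_0$ has its center in $\omega_0$.

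Apply Lemma~\ref{supply}(iii) to $Z$ and the unit of row $i$, and let $\beta_0$ be the band of the two strands. Then $\omega_0$ meets $\beta_0$ exactly once, where row $i$ crosses the middle segment. Each end segment of $\beta_0$ lies in a strong unit, more than $T$ units away from the heights of $Z$. Applying Lemma~\ref{supply}(iii) to this unit gives a \emph{successor} band. Its middle segment contains that end segment in its interior, and it is disjoint from $\omega_0$. Continue in this way indefinitely, giving each band two successors.

Lift the null-homotopy to a map $f$ from a disc $D$ to the universal cover of the handlebody, which is a tree of vertices and tubes. Lift $\beta_0$ so that $f(\partial D)$ crosses it, and lift its descendants in turn. A successor belongs to a different ribbon than its predecessor, so it leaves their common vertex through different tubes. It follows that a lifted band meets each successor just in the corresponding end segment, and misses all further descendants. Moreover, every infinite line of descendants leaves all compact sets. Put $f$ in general position with respect to the bands and the axis. Its image misses the long sides of the bands.

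Call a pair $(D',\beta)$, of a subdisc of $D$ and a lifted band, \emph{odd} if $f|_{\partial D'}$ misses the interiors of the descendants of $\beta$, and crosses the interior of $\beta$ an odd number of times, always on the middle segment. The pair $(D,\beta_0)$ is odd.

Given an odd pair, consider the compact $1$-manifold $f^{-1}(\beta)\cap D'$. An odd number of its endpoints map to the middle segment, and the others map to the short sides. So it contains an arc $\gamma$ whose image runs from the middle segment to a short side. This image crosses the end segment next to that short side an odd number of times. Let $\beta'$ be the successor there, and let $D''$ be either of the discs into which $\gamma$ cuts $D'$. Then $(D'',\beta')$ is odd.

By induction, the compact set $f(D)$ meets every band in an infinite line of descendants. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{surface}]
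For the fixed cluster, perform pushes as long as there is a compressing disc and fewer than $3m$ ties are charged. Each push removes punctures, so the process stops.

Suppose that the number of charged ties reaches $3m$. All of them were broken by inside pushes, and each pushed arc has two ends. So at least $3m/2$ pushed arcs contained the center of an unmarked row, unmoved and in a strong unit at that time. Each row meets at most one original arc in $U$, and each column meets at most two. Hence the sets $Z$ of all the pushed arcs have total cardinality at most $5N$, and fewer than $m/2$ of them exceed $C^{51}$. Lemma~\ref{close} now gives $m$ close pairs, from different pushed arcs, each with an unmarked row.

Take two of these arcs. The one pushed first, or either one if they were pushed together, covers an interval of $\cK$ that contains both centers of its own pair and neither center of the other pair. So the pairs are disjoint and non-crossing, contrary to (b). The process therefore ends with $\Sigma$ essential and with fewer than $3m$ ties charged.

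Do this separately for each cluster, starting from $\cK$ each time, to get the surfaces $\Sigma_j$. Consider the columns $i$ given by Lemma~\ref{core}. Omit those that have a discarded color, two equal colors, or a unit that became weak, and those in the subsector of a ribbon. The omitted types form a sparse set, so at least $4\delta N$ columns remain. Each is a tie of some cluster, and all but $12Tm<\delta N$ of them stay intact.

For each cluster, consider the original arcs in $U$ that contain the center of a row and retain a puncture. Put one row from each such arc in $R_j$, and associate with it a remaining puncture of that arc. The row and the puncture have the same color, and the cyclic orders agree. The intact ties show that $y\ge\delta N$.

At most $2y$ of the remaining punctures belong to these arcs. The others lie on columns that cross legs, so they number $O(N/T)$. There are at most $2C^{20}$ tubes and at most $Q$ vertices. This gives the bounds on the size and on the number of components.
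\end{proof}

\section{Every Knot is Rare}\label{count}

The \emph{pattern} of an essential surface is its cyclically ordered set of punctures, partitioned according to the components of the surface, up to rotation and reflection.

\begin{lemma}\label{patterns}
There is an absolute constant $\kappa_0$ with the following property. If $K$ has an $N$-petal diagram and $s\ge1$, then the essential surfaces for $K$ of size at most $s$ have at most
$$ \left(\kappa_0\left(1+\frac Ns\right)\log^2N\right)^{\kappa_0s} $$
different patterns.
\end{lemma}

\begin{proof}
The unknot has no essential surfaces. For other knots, the JSJ tori cut the exterior into a tree of pieces, each either hyperbolic or Seifert fibered over a planar hyperbolic orbifold~\cite{jaco,budney}.

\medskip\noindent\emph{Volume.}
We claim that the hyperbolic pieces have total volume $V=O(N\log^2N)$. Straighten the columns to vertical segments over the corners of a regular $N$-gon, so that the rows become horizontal chords. Triangulate the polygon by repeated bisection. The dual tree has diameter $O(\log N)$, so each chord and each corner meets $O(\log N)$ triangles.

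Cut the prism over each triangle at the heights of the chords that meet it, and subdivide each horizontal face along its chord. The resulting cell complex has $O(N\log N)$ edges, each lying on $O(\log N)$ cells. Subdivide it barycentrically and cone off its boundary. We get a triangulation of $S^3$ with $O(N\log^2N)$ tetrahedra and with $K$ in its $1$-skeleton. So the exterior has simplicial volume $O(N\log^2N)$, and this is proportional to $V$~\cite{gromov,soma}.

\medskip\noindent\emph{Shapes.}
Let $F$ be the part of an essential surface in the exterior. It is incompressible and has no annulus components, so it is also boundary incompressible. Isotope it to meet the JSJ tori minimally. Its part $F_Y$ in each piece $Y$ is then incompressible and boundary incompressible, and it may be taken to be horizontal or vertical if $Y$ is Seifert fibered.

The \emph{shape} of $F_Y$ is its set of boundary curves, with their grouping by tori, their cyclic order on each torus, and their partition by components of $F_Y$. The pattern is found by gluing the shapes along the tori. Adjacent Seifert fibrations do not match, so each curve on a JSJ torus bounds a component with $\chi<0$ on at least one side. Such a component has at most $3|\chi|$ boundary curves. Hence the shapes have $O(s)$ curves in total.

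\medskip\noindent\emph{Hyperbolic pieces.}
Here we follow Lackenby and Tsvietkova~\cite{lt}. Extending a theorem of Breslin~\cite{breslin}, they show that $Y$ has a submanifold $Y_0$, whose complement consists of solid tori and cusp neighborhoods, with a geodesic triangulation of uniformly bounded geometry. That is, the dihedral angles, the edge lengths and the injectivity radius on $Y_0$ are bounded below, and the edge lengths are bounded above, by positive absolute constants. In particular it has $O(\mathrm{vol}\,Y)$ tetrahedra.

By~\cite{fhs,ruberman}, the components of $F_Y$ have least area representatives, which are embedded or double cover embedded surfaces, and are disjoint or coincide. Pushing coincident sheets apart and using the Gauss--Bonnet theorem, we isotope $F_Y$ to have area $O(|\chi(F_Y)|)$. Perturb it by small random translations, cut off in a family of balls of fixed radius and bounded overlap. Each ball contains a bounded length of edges, so the expected number of intersections with the edges of $Y_0$ is $O(|\chi(F_Y)|)$.

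Extend the triangulation over $Y$ and normalize the surface, which adds no intersections with edges. Then $F_Y\cap Y_0$ is determined by its intersection numbers with the edges of $Y_0$. For all the hyperbolic pieces together there are $O(V)$ such numbers, with sum $O(s)$. This leaves $O(1+V/s)^{O(s)}$ possibilities.

It remains to record how the $O(s)$ curves on $\partial Y_0$ and $\partial Y$ are connected outside $Y_0$. Curves that bound discs in $F_Y$ do not affect the shape. The solid tori and cusps have abelian fundamental groups, and $F_Y$ is $\pi_1$-injective. So the other curves are joined in pairs, by disjoint annuli with some discs removed. Such an annulus with both ends on one torus separates, and so does the union of two that run across a cusp neighborhood. The pairing is therefore planar, and there are $2^{O(s)}$ possibilities for it.

\medskip\noindent\emph{Gluing.}
Fix all these choices, which gives a list of $O(V)$ hyperbolic shapes. We bound the number of shapes with $t$ curves that can now occur, up to isomorphism.
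\begin{itemize}
\itemsep0em
\item There are at most $\min(O(V),t^{2t})=O(\log N)^{2t}$ hyperbolic shapes, since a shape is given by a permutation and a partition.
\item A horizontal surface consists of parallel fibers of a fibration over the circle. Its shape is determined by its number of components and its numbers of curves on the tori. This gives $2^{O(t)}$ shapes.
\item A vertical surface lies over disjoint arcs in a planar surface. Its shape is determined by a disjoint union of planar maps with $t/2$ edges in all. This gives $2^{O(t)}$ shapes~\cite{tutte}.
\end{itemize}
Starting at the piece next to the knot, list in depth-first order the shapes that are reached through tori meeting $F$. A new shape with $t$ curves can be attached to the next free torus in at most $2t$ ways. The values of $t$ add up to $O(s)$, so there are $O(\log N)^{O(s)}$ outcomes. Multiplying the estimates proves the lemma.
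\end{proof}

We now fix $\alpha$ to be an integer that is at least $\max(12,\,9\kappa_0+4)$.

\begin{proof}[Proof of Theorem~\ref{main}]
By enlarging $\kappa$ we may assume that $n$ is large, and we may also assume that $K$ has an $N$-petal diagram. Suppose that the heights are typical and $K_N=K$. Apply Proposition~\ref{surface}, and let $s_j$ be the larger of $\lceil N/T^2\rceil$ and the size of $\Sigma_j$. Since $y\ge\delta N$,
$$ \sum_js_j\;\le\;2y+O(N/T)\;\le\;3y. $$
For a given $y$, record the following data.
\begin{itemize}
\itemsep0em
\item The sets $R_j$, with at most $\binom Ny(4T)^y\le(4eT/\delta)^y$ possibilities.
\item The numbers $s_j$ and the coloring of the blocks, with $2^{o(y)}$ possibilities.
\item The patterns of the surfaces, with at most $\prod_jT^{3\kappa_0s_j}\le T^{9\kappa_0y}$ possibilities by Lemma~\ref{patterns}.
\item A starting puncture and a direction for each pattern, the subsets of punctures that correspond to the $R_j$, and the colors of the at most $Q$ components, with $2^{O(y)}$ possibilities.
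\end{itemize}
So the record belongs to a list of at most $T^{(9\kappa_0+2)y}$ items, and this list depends only on $K$, $N$ and $y$.

A record specifies $y$ rows, and for each of them a set of heights of measure at most $2/C$, namely the blocks of one color. The heights are independent, so they agree with a fixed record with probability at most $(2/C)^y$. Therefore
$$ P\left[K_N=K\text{ and the heights are typical}\right]\;\le\;\sum_{y\ge\delta N}\left(\frac{2\,T^{9\kappa_0+2}}{C}\right)^y\;\le\;T^{-\delta N}\;\le\;\delta^n. $$
Together with Lemma~\ref{typ}, this gives $P[K_N=K]=O(\delta)^n$. As $\delta=O(\log\log n/\log n)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Fix a permutation of length $2k+1$ that represents $K$. Two consecutive rows that are also consecutive in height can be deleted without changing the knot~\cite{adams,colton}. Append $n-k$ such pairs, above all the given rows. The pairs can be stacked in $(n-k)!$ orders, and each has two internal orders. By Stirling's formula,
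$$ P\left[K_{2n+1}=K\right]\;\ge\;\frac{2^{n-k}(n-k)!}{(2n+1)!}\;=\;\left(\frac e{2n}\right)^nn^{-O(k+1)}, $$
which exceeds $n^{-n}$ for large $n$.
\end{proof}

\begin{discq*}~
\begin{enumerate}
\item
Is $\max_KP[K_{2n+1}=K]=n^{-(1+o(1))n}$? Even a bound of $n^{-cn}$ for the unknot, with some $c>0$, is not proved here.
\item
The loss occurs in one place. If $\delta$ is taken to be a small constant, then all our probability estimates become $N^{-\Omega(\delta N)}$, except the one in Lemma~\ref{typ}(c). That estimate cannot be improved to this order, since the heights climb repeatedly through $1/\delta$ fixed intervals with probability about $\delta^N$. Such diagrams consist mostly of long braids, and they seem to need a separate argument.
\item
Grid diagrams also consist of rows and columns, with a second permutation in place of the regular spacing of the angles. Does the analogue of Theorem~\ref{main} hold for them?
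\end{enumerate}
\end{discq*}

\end{document}
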